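\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}

\title[Regularity of the $p$-Bergman kernel: a short proof]{A short proof of the $C^{1,1}$-regularity of the $p$-Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Xiong that the $p$-Bergman kernel $K_p(z)$ of a bounded domain is locally $C^{1,1}$ for $1\le p<\infty$, including their formulas for its first derivatives. We add a purely imaginary term to the reproducing formula at $z$ so that it reproduces the value at a nearby point $w$. This changes the modulus of the kernel only by $O(|w-z|^2)$. One argument covers all $p$, and no regularity of the off-diagonal kernel in its second variable is needed.
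\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many functions in complex analysis are defined as suprema, and a supremum of smooth functions can have corners. The Bergman kernel is an extremal function for which this difficulty disappears: its expansion in an orthonormal basis shows that it is real-analytic. For its $L^p$ analogue no such expansion is available, and regularity has to be extracted from the extremal problem itself.

Let $\Omega\subset\mathbb C^n$ be a bounded domain and $1\le p<\infty$. Let $A^p(\Omega)$ be the space of holomorphic functions $f$ on $\Omega$ with $\|f\|_p^p:=\int_\Omega|f|^p<\infty$. The $p$-Bergman kernel is
\begin{equation}\label{eq:def}
K_p(z):=\sup\left\{|f(z)|^p/\|f\|_p^p:\ f\in A^p(\Omega)\setminus\{0\}\right\}.
\end{equation}
By Montel's theorem and Fatou's lemma, some function $m_p(\cdot,z)$ minimizes $\|f\|_p$ among all $f\in A^p(\Omega)$ with $f(z)=1$. Thus
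\begin{equation}\label{eq:min}
m_p(z,z)=1,\qquad \|m_p(\cdot,z)\|_p^p=1/K_p(z).
\end{equation}
The minimizer is unique (cf. \cite{CZ}, Proposition 2.5), although our argument works for any choice of it. The off-diagonal kernel is $K_p(\zeta,z):=K_p(z)\,m_p(\zeta,z)$.

We write $z_k=x_k+ix_{n+k}$, and $C^{1,1}_{\rm loc}(\Omega)$ stands for the differentiable functions with locally Lipschitz gradient. The purpose of this note is to give a new proof of the following result.

\begin{theorem}[Chen--Xiong \cite{CX}, Theorem 1.1]\label{th:Main}
For every $1\le p<\infty$, the function $K_p(\cdot)$ belongs to $C^{1,1}_{\rm loc}(\Omega)$. Its first derivatives are given, for $1\le j\le 2n$ and $1\le k\le n$, by
\begin{equation}\label{eq:derivative}
\frac{\partial K_p}{\partial x_j}(z)=p\,\mathrm{Re}\,\frac{\partial K_p(\cdot,z)}{\partial x_j}\bigg|_z,
\qquad
\frac{\partial K_p}{\partial z_k}(z)=\frac p2\,\frac{\partial K_p(\cdot,z)}{\partial z_k}\bigg|_z.
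\end{equation}
\end{theorem}

Chen--Zhang \cite{CZ} observed that $K_p(\cdot)$ is locally Lipschitz and showed that it need not be real-analytic. They also proved that $z\mapsto K_p(\zeta,z)$ is locally H\"older continuous of order $1/2$ for $p>1$, which led to the local $C^{1,1/2}$-regularity of $K_p(\cdot)$ in \cite{CX0}. Li \cite{Li} raised the off-diagonal exponent to $1-\varepsilon$.

In \cite{CX}, Theorem \ref{th:Main} is deduced from a Lipschitz estimate for $z\mapsto K_p(\zeta,z)$. That estimate starts from inequalities for the $p$-Laplacian and is proved separately for $1<p\le2$, for $p>2$ and, away from the zeros of the kernel, for $p=1$. The second case uses the semi-continuity theorem of Demailly--Koll\'ar \cite{DK}, and the third uses the Borel--Carath\'eodory inequality along chains of balls. Bao--Guan--Sun \cite{BGS} extended the off-diagonal estimates and, for $p>1$, Theorem \ref{th:Main} to kernels attached to more general functionals. Recently, Chen--Yang \cite{CY} obtained the local $C^{1,1}$-regularity of $\lim_{p\to0}K_p$ on bounded pseudoconvex domains, using an $L^p$ extension theorem. Their theorem concerns a different kernel, and we have not compared the details of its proof with the argument below.

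The off-diagonal estimates have their own interest, and we do not reprove them. Our starting point is the following question.

\begin{problem}
Can Theorem \ref{th:Main} be proved without comparing the minimizers at two different points?
\end{problem}

It can, because the minimizer at $z$ alone determines $K_p$ near $z$ up to a quadratic error.

\begin{theorem}\label{th:two-sided}
Let $1\le p<\infty$ and let $S\subset\Omega$ be compact. There are constants $r,C>0$ such that, for $z\in S$ and $|w-z|\le r$,
\begin{equation}\label{eq:two-sided}
K_p(z)|m_p(w,z)|^p\le K_p(w)\le\left(1+C|w-z|^2\right)^{p/2}K_p(z)|m_p(w,z)|^p.
\end{equation}
\end{theorem}

The first inequality is immediate from the definition and appears in \cite{CZ}. For the second, set $m=m_p(\cdot,z)$ and consider the probability measure $d\mu=K_p(z)|m|^p\,dV$, where $dV$ is the Lebesgue measure. We shall find a \emph{real} function $\phi=O(|w-z|)$ such that
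\[
\frac{f(w)}{m(w)}=\int_\Omega\frac fm\,(1+i\phi)\,d\mu,\qquad f\in A^p(\Omega).
\]
Since $|1+i\phi|^2=1+\phi^2$, the estimate then follows from H\"older's inequality.

Bounding a functional by the norm of a representing function is the classical duality method for extremal problems. In \cite{CX}, \S\,7, the representing function is perturbed by a Hahn--Banach extension in order to bound the Levi form of $\log K_p$ for $1<p<2$, after the regularity has been established. This is the closest antecedent of our argument that we know. Our perturbation differs in being explicit, supported in a small ball, and pointwise perpendicular to the representing function. It may be regarded as a dual form of the use of imaginary parts for $p=1$ in \cite{CX}, \S\,3.3. The reproducing formula is due to Chen--Zhang \cite{CZ}, and we include its short proof. Otherwise we need only textbook facts, among them the formula for the Bergman kernel of a ball.

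\section{Preliminaries}

From now on we fix $1\le p<\infty$, a compact set $S\subset\Omega$ and a point $z\in S$, and we write
\[
m:=m_p(\cdot,z).
\]
The letter $C$ denotes positive constants depending only on $n$, $p$, the volume $|\Omega|$ and $d:=d(S,\partial\Omega)$. In particular, they do not depend on $z$.

\subsection{Some estimates for the minimizer}

The mean-value inequality gives $|f|^p\le C\|f\|_p^p$ on $B(z,d/2)$ for every $f\in A^p(\Omega)$. Together with the choice $f=1$ in \eqref{eq:def}, this yields
\begin{equation}\label{eq:K-bound}
1/|\Omega|\le K_p(z)\le C.
\end{equation}
Hence $\|m\|_p^p\le|\Omega|$, and so $|m|\le C$ on $B(z,d/2)$. By Cauchy's estimates, the first and second derivatives of $m$ are bounded by $C$ on $B(z,d/4)$. As $m(z)=1$, there is a number $0<r<d/8$, depending on the same data as $C$, such that
\begin{equation}\label{eq:m-bound}
|m|\ge1/2\quad\text{and}\quad|m|+|Dm|+|D^2m|\le C\qquad\text{on }B:=B(z,2r).
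\end{equation}

\subsection{Two integral formulas}

The zero set of $m$ has measure zero, so we may divide by $m$ under integral signs.

\begin{lemma}[cf. \cite{CZ}, Theorem 2.13]\label{lm:reproducing}
For every $f\in A^p(\Omega)$,
\[
f(z)=K_p(z)\int_\Omega\frac fm\,|m|^p.
\]
\end{lemma}

\begin{proof}
Put $g:=f-f(z)m$. Since $g(z)=0$, the function $\mathbb R\ni t\mapsto\|m+tg\|_p^p$ has a minimum at $t=0$. For $0<|t|\le1$, the quotients $(|m+tg|^p-|m|^p)/t$ are dominated by the integrable function $p(|m|+|g|)^p$. As $t\to0$, they converge to $p|m|^p\,\mathrm{Re}(g/m)$ wherever $m\ne0$. Thus $\mathrm{Re}\int_\Omega|m|^pg/m=0$. The same holds for $ig$, so that $\int_\Omega|m|^pg/m=0$. By \eqref{eq:min}, this is the assertion.
\end{proof}

The second formula is a volume version of the classical formula of Schwarz for the disc.

\begin{lemma}\label{lm:Schwarz}
If $|w-z|\le r$, there is a real-valued continuous function $\psi$ on $B$ with $|\psi|\le C|w-z|$ such that
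\[
h(w)=h(z)+i\int_Bh\psi
\]
for every bounded holomorphic function $h$ on $B$.
\end{lemma}

\begin{proof}
We may assume $z=0$. The Bergman kernel of $B$ (cf. \cite{Rudin}, \S\,3.1) gives
\[
h(w)=\int_Bhk,\qquad\text{where}\quad k(\zeta):=\frac1{|B|}\left(1-\frac{\sum_jw_j\overline\zeta_j}{4r^2}\right)^{-n-1}.
\]
The function $\overline k$ is bounded and holomorphic on $B$, and $\overline{k(0)}=1/|B|$. The mean-value property of $h\overline k$ therefore gives
\[
h(0)=\int_Bh\overline k.
\]
Subtracting, we obtain the formula with $\psi:=2\,\mathrm{Im}\,k$. Finally, $|\sum_jw_j\overline\zeta_j|/(4r^2)\le|w|/(2r)\le1/2$ on $B$, whence $|\psi|\le2|k-k(0)|\le C|w|$.
\end{proof}

\section{A two-sided estimate for $K_p(w)$}

\begin{proof}[Proof of Theorem \ref{th:two-sided}]
The first inequality follows by taking $f=m$ in the definition of $K_p(w)$.

For the second, let $d\mu:=K_p(z)|m|^p\,dV$, which is a probability measure on $\Omega$ by \eqref{eq:min}. With $\psi$ as in Lemma \ref{lm:Schwarz}, define
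\[
\phi:=\frac{\psi}{K_p(z)|m|^p}\quad\text{on }B,\qquad\phi:=0\quad\text{on }\Omega\setminus B.
\]
Then $\phi$ is real, and $|\phi|\le C|w-z|$ by \eqref{eq:K-bound} and \eqref{eq:m-bound}.

Let $f\in A^p(\Omega)$ and $h:=f/m$. Then $\int_\Omega|h|^p\,d\mu=K_p(z)\|f\|_p^p$. Moreover, $h$ is bounded and holomorphic on $B$, and $h(z)=f(z)$. Lemmas \ref{lm:Schwarz} and \ref{lm:reproducing} give
\[
h(w)=f(z)+i\int_Bh\psi=\int_\Omega h\,(1+i\phi)\,d\mu.
\]
As $\mu$ is a probability measure and $p\ge1$, H\"older's inequality yields
\[
\frac{|f(w)|^p}{|m(w)|^p}\le\int_\Omega|h|^p\left(1+\phi^2\right)^{p/2}d\mu\le\left(1+C|w-z|^2\right)^{p/2}K_p(z)\|f\|_p^p.
\]
It remains to take the supremum over all $f$ with $\|f\|_p=1$.
\end{proof}

\section{Interior $C^{1,1}$-regularity of $K_p(z)$}

\begin{proof}[Proof of Theorem \ref{th:Main}]
Let $S$ be any closed ball in $\Omega$. For $z\in S$, set $u_z:=K_p(z)|m|^p$. By \eqref{eq:K-bound} and \eqref{eq:m-bound}, $u_z$ is smooth on $B$, with $u_z+|D^2u_z|\le C$. Thus \eqref{eq:two-sided} reads
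\[
0\le K_p(w)-u_z(w)\le C|w-z|^2,\qquad|w-z|\le r.
\]
It follows that $K_p$ is differentiable at $z$ and $\nabla K_p(z)=\nabla u_z(z)$. Since $m$ is holomorphic and $m(z)=1$, we have
\[
\frac{\partial u_z}{\partial x_j}(z)=pK_p(z)\,\mathrm{Re}\,\frac{\partial m}{\partial x_j}(z),\qquad
\frac{\partial u_z}{\partial z_k}(z)=\frac p2\,K_p(z)\,\frac{\partial m}{\partial z_k}(z).
\]
This is \eqref{eq:derivative}, because $K_p(z)m=K_p(\cdot,z)$.

Now put
\[
R(w,z):=K_p(w)-K_p(z)-\langle\nabla K_p(z),w-z\rangle,
\]
where $\langle\cdot,\cdot\rangle$ is the inner product of $\mathbb R^{2n}$. Taylor's formula for $u_z$ and the estimate above give
\begin{equation}\label{eq:Taylor}
|R(w,z)|\le C|w-z|^2,\qquad z\in S,\ |w-z|\le r.
\end{equation}
We conclude by the standard three-point argument. Let $z,z'\in S$ with $0<t:=|z-z'|\le r/2$, let $e\in\mathbb R^{2n}$ be a unit vector, and set $w:=z'+te$. Then $|w-z|\le2t\le r$ and
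\[
t\,\langle\nabla K_p(z')-\nabla K_p(z),e\rangle=R(w,z)-R(w,z')-R(z',z).
\]
By \eqref{eq:Taylor}, the right-hand side is at most $6Ct^2$ in absolute value. Since $e$ is arbitrary,
\[
|\nabla K_p(z')-\nabla K_p(z)|\le6C|z'-z|.
\]
Hence $K_p(\cdot)\in C^{1,1}_{\rm loc}(\Omega)$.
\end{proof}

\begin{remark}
The domain enters the constants only through $|\Omega|$ and $d(S,\partial\Omega)$. For each $p_0<\infty$, they can be chosen uniformly for $1\le p\le p_0$. In particular, the local $C^{1,1}$ bound does not deteriorate as $p\to1$.
\end{remark}

\end{document}
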